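\documentclass[twocolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\rr{{\rm r}}
\def\lef{{\rm l}}
\def\GG{{\cal G}}
\def\LL{{\cal L}}
\def\one{{\bf 1}}
\def\eop{\hfill$\square$}

\begin{document}

\title{Proof of Spin-Phonon Condensation in Cooperative Jahn-Teller Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cooperative $E\otimes e$ Jahn-Teller systems are expected to form a spin-phonon quasi-condensate, a prediction that rests on mean-field theory, Gaussian fluctuations and numerics on short chains. Here we prove it for the full quantum model with unfrustrated boson hopping. At strong spin-phonon coupling $g$, the order parameter of a chain of any length $N$ is at least of order $g^2N^{-C/g^2}$, and in two or more dimensions there is a true condensate. Below the mean-field critical coupling the order parameter is $O(1/N)$. The two regimes meet when the spin frequency is large, so that the mean-field phase boundary is asymptotically exact. The proof compares the quantum system with the classical Villain model and needs neither translation invariance nor reflection positivity.
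\end{abstract}

\maketitle

{\it Introduction.--}
Two-level systems coupled to lattice vibrations can lower their energy by distorting the lattice collectively. This cooperative Jahn-Teller (cJT) effect drives structural and orbital order in solids \cite{Englman}. When the coupling has a continuous symmetry, the distortion competes with soft quantum fluctuations, and it is difficult to decide how much order is left in a large system. Trapped ions and cavity arrays allow one to pose this question under controlled conditions.

Porras, Ivanov and Schmidt-Kaler \cite{PIS} proposed a trapped ion simulation of the $E\otimes e$ cJT chain and predicted a magnetic structural transition to a quasi-condensate. Their evidence was a mean-field solution, Gaussian fluctuations that diverge with the chain length, and a density matrix renormalization group (DMRG) calculation for 20 sites. Later work treated the collective limit \cite{JTD}, mesoscopic mean-field theory \cite{Nevado} and the Goldstone and amplitude modes \cite{Ivanov}. For related models there are solutions of finite lattices at infinite frequency ratio \cite{Hwang}, Monte Carlo studies with a discrete symmetry \cite{Flottat}, and rigorous bounds for a single site \cite{Unanyan}. To our knowledge, neither the ordered phase of the cJT lattice nor the location of its transition has been established.

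The standard proofs of continuous symmetry breaking use reflection positivity \cite{DLS}, which is obstructed here both by the spin splitting and by the number-conserving hopping. Recent preprints go beyond that setting for the dilute Bose gas and the Heisenberg ferromagnet \cite{OAI} and for the Hubbard model \cite{Neel}. They concern true long-range order, whereas a chain calls for a power law.

In this work we obtain that power law by bounding the cJT correlations from below by those of the classical Villain model. Describing lattice bosons by Villain currents is a familiar approximation \cite{Wallin}, which we replace by an inequality. We use two known results. One is the Gaussian inequality of Regev and Stephens-Davidowitz \cite{RSD}, a relative of Ginibre's inequality \cite{Ginibre}. The other is the low-temperature order of the Villain model, due to Fr\"ohlich and Spencer \cite{FS81,KP,FS82}. Related comparisons between classical models appear in Refs.~\cite{AHPS,DEG}.

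We proceed in the following order:
(i) We define the model and relate it to ion crystals.
(ii) We state the phase diagram.
(iii) We expand in world lines and bound the normal phase.
(iv) We show that two spin flips can be added to any history at a bounded cost.
(v) We use this to reduce the system to integer currents between space-time blocks.
(vi) We show that the weight of these currents is a mixture of Gaussians.
(vii) We deduce condensation, and close with the questions that remain open.

{\it cJT model.--}
Let $N$ sites form a cube in $\mathbb Z^d$, which for $d=1$ is a chain. Each site carries a spin and two chiral bosons, $\epsilon=\rr,\lef$. The Hamiltonian of Ref.~\cite{PIS} is
\begin{align}
H={}&\frac{\omega_z}{2}\sum_j\sigma^z_j+\sum_{\epsilon,j,l}h_{jl}\,a^\dagger_{\epsilon,j}a_{\epsilon,l}\nonumber\\
&+g\sum_j\big[\sigma^+_j(a_{\rr,j}+a^\dagger_{\lef,j})+{\rm H.c.}\big].
\label{H}
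\end{align}
The real symmetric matrix $h$ contains the on-site energies and the hopping. We assume that
\begin{equation}
h\ge\Delta_0>0,\qquad h_{jj}\le\bar\Delta,\qquad h_{jl}\le0\quad(j\ne l),
\label{hyp}
\end{equation}
where the first condition bounds the spectrum, and that $h_{jl}\le-t<0$ for nearest neighbors. It follows that $\|h\|\le2\bar\Delta$. Long-range hopping and inhomogeneity are allowed.

Ground state averages are limits $\beta\to\infty$ of thermal averages at fixed $N$, with no constraint on the conserved U(1) charge. We use the order parameter of Ref.~\cite{PIS},
\begin{equation}
{\rm O.P.}=\frac1{N^2}\sum_{j,l}G_{jl},\qquad
G_{jl}=\sum_\epsilon\langle a^\dagger_{\epsilon,j}a_{\epsilon,l}\rangle .
\end{equation}
We write $\omega=|\omega_z|$ and $g_{\rm c}^2=\omega\Delta_0/2$. If $\Delta_0$ is the bottom of the boson band, $g_{\rm c}$ is the mean-field critical coupling.

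{\it Physical implementation with trapped ions.--}
The scheme of Ref.~\cite{PIS} realizes (\ref{H}) in a rotating frame, with Coulomb hopping $t^{\rm coul}_{jl}>0$ and on-site energies $\Delta-\sum_lt^{\rm coul}_{jl}$. The detuning $\Delta$ is set by the drive. Conditions (\ref{hyp}) are met in two cases.

(i) For $\Delta>0$ and nearest-neighbor hopping, the staggered basis makes the hopping negative. This is the model studied by DMRG in Ref.~\cite{PIS}, and its order is the zig-zag order of the ions.

(ii) For $\Delta<0$, minus the rotating-frame Hamiltonian has the form (\ref{H}) with $h_{jl}=-t^{\rm coul}_{jl}$ and $\Delta_0=|\Delta|$. The whole Coulomb tail is then included. Our results describe the highest state in the rotating frame, uniformly in $N$ if the ion spacings are bounded above and below.

The case $d\ge2$ describes arrays of cavities.

{\it Phase diagram.--}
Our first result excludes condensation throughout the mean-field normal phase.

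{\bf Theorem 1.} {\it If $0\le g<g_{\rm c}$, then for every $N$}
\begin{equation}
N\times{\rm O.P.}\le\|G\|\le\frac{g^2}{2(g_{\rm c}^2-g^2)} .
\label{normal}
\end{equation}

To state the main result, cut all axes in the same way into intervals of at most $R$ sites. This divides the crystal into cells $Q$. Let $\Delta_Q=|Q|^{-1}\sum_{j,l\in Q}h_{jl}$ be the energy of a boson spread evenly over $Q$, and fix $\vartheta>0$. From now on $c$, $C$ and $g_0$ denote positive constants that depend only on $d,t,\Delta_0,\bar\Delta,R,\vartheta$. They do not depend on $N$, $g$ or $\omega_z$.

{\bf Theorem 2.} {\it Suppose that $g\ge g_0$ and}
\begin{equation}
g^2\ge(1+\vartheta)\,\omega\Delta_Q/2\quad\text{\it for all }Q.
\label{cond}
\end{equation}
{\it Then, for every $N$ and all sites $j,l$,}
\begin{equation}
G_{jl}\ge\frac{c\,g^2}{(1+|j-l|)^{\eta}},\qquad
\eta=\begin{cases}C/g^2,&d=1,\\0,&d\ge2.\end{cases}
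\label{main}
\end{equation}
{\it In particular ${\rm O.P.}\ge cg^2N^{-\eta}$. The spins order too:}
\begin{equation}
\frac1{N^2}\sum_{j,l}\langle\sigma^x_j\sigma^x_l+\sigma^y_j\sigma^y_l\rangle\ge cN^{-\eta}.
\label{spin}
\end{equation}

A chain therefore keeps an order parameter of the mean-field size $g^2$ up to lengths exponential in $g^2$. Beyond those lengths the occupation of the uniform mode still grows at least as $N^{1-\eta}$.

The two theorems also locate the transition. In the homogeneous chain (i), $\Delta_Q=\Delta_0+2t/|Q|$, with $\Delta_0$ the bottom of the band. In case (ii), $\Delta_Q=\Delta_0+O(1/|Q|)$. Large cells thus give $\Delta_Q\le(1+\vartheta)\Delta_0$. As $N\to\infty$, the change from (\ref{normal}) to (\ref{main}) must occur within
\begin{equation}
g_{\rm c}\le g\le\max\{g_0,(1+\vartheta)g_{\rm c}\}.
\label{window}
\end{equation}
Since $\vartheta$ is arbitrary and $g_0$ is independent of $\omega$, the relative width of this window tends to zero as $\omega\to\infty$. Here the thermodynamic limit is taken first.

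{\it World lines and the normal phase.--}
Flipping the spins and exchanging $\rr\leftrightarrow\lef$ reverses $\omega_z$, so we take $\omega_z=\omega$. We expand the partition function in $g$ and trace out the bosons with Wick's theorem. A configuration consists of a history of each spin on the time circle of length $\beta$, and of {\it lines} that pair each $\sigma^+$ flip with a $\sigma^-$ flip. Its weight is
\begin{equation}
e^{-\omega\tau_\uparrow}\prod_{\rm lines}g^2D(x,y)\,dx\,dy .
\label{weight}
\end{equation}
Here $\tau_\uparrow$ is the total time spent in the up state and, for $x=(j,\tau)$ and $y=(l,\tau')$,
\begin{equation}
D(x,y)=\sum_{n\in\mathbb Z}\big(e^{-|\tau-\tau'+n\beta|h}\big)_{jl}\ge0 .
\end{equation}
The series converges absolutely because $D$ is bounded. If $j$ and $l$ are $n$ lattice steps apart, expanding in the hopping gives
\begin{equation}
(e^{-\tau h})_{jl}\ge e^{-\bar\Delta\tau}(t\tau)^n/n! .
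\label{hop}
\end{equation}

The correlation $S(x,y)=\langle{\cal T}\sigma^+(x)\sigma^-(y)\rangle$ is the normalized weight of configurations with two additional unpaired flips. Wick's theorem gives
\begin{equation}
G_{jl}=2[(e^{\beta h}-1)^{-1}]_{jl}+g^2\langle F^+_j,(S+S^{T})F^-_l\rangle ,
\label{GS}
\end{equation}
where $F^+_j(i,\tau)=F^-_j(i,\beta-\tau)=[e^{-\tau h}(1-e^{-\beta h})^{-1}]_{ij}$. The terms $S$ and $S^T$ come from the two chiralities. All these kernels are nonnegative.

To prove Theorem 1 we use a path-erasing argument, as in the random-walk representation of classical spins \cite{BFS}. Start at $x$ and follow the up interval to its $\sigma^-$ flip. Follow the line from there to a $\sigma^+$ flip, and repeat until $y$ is reached. Erasing this path leaves an allowed configuration of the partition function, and the weight factorizes. Dropping the exclusion between up intervals gives, entry by entry,
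\begin{equation}
S\le\sum_{n\ge0}S_0(g^2DS_0)^n .
\end{equation}
Here $S_0(x,y)=\delta_{jl}e^{-\omega s}$, and $s\in(0,\beta)$ is the time from $x$ to $y$. Since $\|S_0\|\le1/\omega$ and $\|D\|\le2/\Delta_0$, we get $\|S\|\le(\omega-2g^2/\Delta_0)^{-1}$. As $\beta\to\infty$ the first term of (\ref{GS}) vanishes and $\langle F^\pm_j,F^\pm_l\rangle\to[(2h)^{-1}]_{jl}$. This yields (\ref{normal}). \eop

{\it Adding two spin flips.--}
The difficulty in Theorem 2 is that the flips of a spin must alternate. A crowded history leaves little room for new flips. We show that the freedom to exchange lines makes up for this.

Put $\Lambda=2\bar\Delta$. On a time segment $[0,L]$ we define {\it profiles} of emission (E) and absorption (A) type,
\begin{equation}
f_{\rm E}(\tau)=e^{\Lambda\tau}\one(\tau<b),\qquad f_{\rm A}(\tau)=e^{-\Lambda\tau}\one(\tau>b),
\end{equation}
with arbitrary cutoffs $b$. A {\it mixture} means a sum or integral with nonnegative coefficients. Any $f\ge0$ with $e^{-\Lambda\tau}f$ nonincreasing, or with $e^{\Lambda\tau}f$ nondecreasing, is a mixture of profiles.

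Consider one spin with fixed values at $0$ and $L$, and a finite set of labels, each with a sign $\pm$ and a profile. The weight $w(X)$ of a history $X$ is $e^{-\omega\tau_\uparrow}$ times the product of the profiles, summed over all sign-preserving bijections from labels to flips. The flips cut the segment into {\it dwells} $J$. Let
\[
I_J=\iint_{s<s',\ s,s'\in J}e^{\mp\omega(s'-s)}\,ds\,ds',
\]
with the upper sign if the spin is down in $J$. Then $I_J\ge|J|^2/(2+\omega|J|)$ for down dwells, and $I_J\ge|J|^2/2$ for up dwells.

{\bf Lemma 1.} {\it Add one label of each sign, both with the constant function $1$ in place of a profile. The new total weight obeys}
\begin{equation}
W'\ge\frac{e^{-2\Lambda L}}{96}\int dX\,w(X)\Big(\sum_J\sqrt{I_J}\Big)^2 .
\label{insert}
\end{equation}

{\it Proof.} For each sign, let $n_\pm(\tau)$ be the number of E labels with cutoff after $\tau$, minus the number of E flips after $\tau$. Record in $X$ the type of each flip, number the E flips in time order, and let $n_k$ be the value at the $k$th one of the function $n_\pm$ of its sign. Assigning labels from the last flip backwards shows that there are $\prod_kn_k$ assignments of the E labels. For histories of positive weight, $n_k\ge1$ and $n_\pm(\tau)\ge0$.

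Treat the new labels as E labels with $b=L$. This loses at most $e^{-2\Lambda L}$, and their profiles are at least $1$. Insert two E flips at $s<s'$ in a dwell $J$, and let $k$ be the first old E flip after $J$. In the new history the counts $n'_i$ are unchanged before $J$ and raised by one after $J$. At the two new flips they are $n_\pm(s)+1$ and $n_\mp(s')+1$. The larger of these two numbers is at least $n_k$.

A new history may arise from several insertions, so we must share its weight among them. Put $\Theta_i=\prod_{i'\ge i}(1-1/2n'_{i'})$, and give the pair of E flips $(i,i+1)$ the share
\[
\pi_i=\frac{\Theta_{i+2}}{4\min(n'_i,n'_{i+1})}\le\frac{\Theta_{i+2}-\Theta_i}{2}.
\]
The shares add up to at most one. Now use
\[
\Big(1+\frac1n\Big)\Big(1-\frac1{2(n+1)}\Big)=1+\frac1{2n}.
\]
The share times the ratio of the new and old numbers of assignments is at least $\alpha_J/4$, where
\[
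\alpha_J=n_k\Gamma_k,\qquad\Gamma_k=\prod_{i\ge k}\Big(1+\frac1{2n_i}\Big).
\]
If no E flip follows $J$, this holds with $\alpha_J=1$. Hence $W'\ge\frac14e^{-2\Lambda L}\int dX\,w\sum_J\alpha_JI_J$.

Since $1/(n_k\Gamma_k)=2(\Gamma_{k+1}^{-1}-\Gamma_k^{-1})$, we have $\sum_k1/(n_k\Gamma_k)\le2$. Keep only the dwells that do not lie between two A flips. At most two of them share the same $k$, and at most two follow the last E flip. For these dwells, therefore, $\sum1/\alpha_J\le6$.

Time reversal gives the same bound for the dwells that do not lie between two E flips. Every dwell belongs to one of the two families. Averaging the two bounds and using the Cauchy-Schwarz inequality with $\sum1/\alpha_J\le12$ proves (\ref{insert}). \eop

{\it Reduction to integer currents.--}
Take $\beta$ to be a large multiple of $2L$. The {\it blocks} are the sets
\[
B_v=Q\times[(2n+\tfrac12)L,(2n+\tfrac32)L],\qquad v=(Q,n).
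\]
The blocks and the pauses between them cut the time circle of each site into segments of length $L$. The segment of $B_v$ at the first corner of $Q$ is its {\it port} $P_v$. We join $(Q,n)$ by an edge to $(Q,n+1)$, and to $(Q',n+1)$ whenever $Q'$ follows $Q$ along an axis. Let $Q_i$ be the integer coordinates of the cell. In the coordinates $(Q,n-\sum_iQ_i)$ the blocks form a nearest-neighbor grid in $d+1$ dimensions, periodic in time, with degree at most $z=2d+2$.

We split the propagator as
\begin{equation}
D=D_0\sum_{v\simeq w}\one_{P_v}\otimes\one_{P_w}+D',
\label{split}
\end{equation}
where the sum runs over ordered pairs of equal or adjacent blocks. For a small constant $D_0>0$, the kernel $D'$ is a mixture of products of two profiles.

To see this, expand $e^{-\tau h}$ in the hopping and fix the hopping times. A term depends on its earlier end through $e^{h_{jj}\tau}\one(\tau<\text{first hop})$, and on its later end through $e^{-h_{ll}\tau}\one(\tau>\text{last hop})$. Terms without hops factorize as well, unless the line lies within one segment. In that case we use
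\begin{align*}
e^{-\Delta|\tau-\tau'|}=e^{\Delta(\tau+\tau')}\Big[&e^{-2\Delta L}\\
&+2\Delta\!\int_0^L\!db\,e^{-2\Delta b}\one(\tau,\tau'<b)\Big],
\end{align*}
with $\Delta=h_{jj}$. So $D$ is a mixture of the required kind. On $P_v\times P_w$ with $v\simeq w$, it contains a product of two exponentials without cutoffs, with coefficient at least $c$. This is the first term above if $v=w$. Otherwise it comes from the paths whose hops all fall in the pause, by (\ref{hop}). Subtracting the constant $e^{-\bar\Delta L}/2$ from either exponential leaves a positive function with $|f'/f|\le\Lambda$. This proves the claim.

Lines from the first term of (\ref{split}) are called {\it free}. Lines from $D'$ are {\it inner} if both ends lie in one block, and {\it outer} otherwise. Fix the profiles of all outer lines and the spin values at the ends of all segments. The integrals over flip times then factorize over blocks, and the pauses contribute a constant.

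Let $W_v(k^+,k^-)$ be the weight of block $v$, summed over its inner lines, when $k^\pm$ labelled free flips of each sign are integrated over the port. It grows at most exponentially in $k^\pm$. It vanishes unless $k^+-k^-=q_v$, an integer determined by the fixed data.

{\bf Lemma 2.} {\it Assume (\ref{cond}). There are constants $L$, $D_0$ and $\kappa\ge c$ such that, for all fixed data and all $k^\pm\ge0$,}
\begin{equation}
W_v(k^++1,k^-+1)\ge\kappa\,W_v(k^+,k^-).
\label{growth}
\end{equation}

{\it Proof.} On $B=B_v$ define $V=(1+\vartheta)\Delta_QD'/2$, so that $\omega V\le g^2D'$. This kernel is symmetric, bounded, and Lipschitz in time, with constants $C$. Jensen's inequality gives $\langle\one_Q,e^{-\tau h}\one_Q\rangle\ge|Q|e^{-\tau\Delta_Q}$, and hence
\[
\frac{\langle1,V1\rangle}{|B|}\ge(1+\vartheta)\Big(1-\frac1{\Delta_0L}-\frac{\bar\Delta LD_0}2\Big).
\]
Choose $L$ large and then $D_0$ small so that this exceeds $1+\vartheta/2$. By (\ref{hop}), we can also arrange that $V\ge c$ between points of $B$ whose times differ by at least $L/8$.

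We next fix a large constant $\lambda$, and then a large constant $\omega_0$. For $\omega\le\omega_0$, Lemma 1 applied to the port proves (\ref{growth}). Suppose that $\omega>\omega_0$.

Call a segment {\it quiet} if down dwells longer than $\lambda^2/\omega$ cover all but $L/\lambda$ of it. Let $U\subset B$ be the set of points $(j,\tau)$ such that $[\tau,\tau+\lambda/\omega]$ lies in a down dwell. The set $U$ covers at least a fraction $1-2/\lambda$ of a quiet segment. On a segment that is not quiet,
\begin{equation}
\sum_J\sqrt{I_J}\ge\frac{L}{\lambda\sqrt{2+\lambda^2}}\ge c .
\label{loud}
\end{equation}
At any $x\in U$ we may insert a {\it pulse}, that is, an up interval shorter than $\lambda/\omega$. Join one of its ends by an inner line to a flip at $y$. After integration over the duration, the weight gains a factor of at least
\[
\tilde V(x,y)=(1-e^{-\lambda})\,[V(x,y)-C\lambda/\omega]_+ .
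\]

Let $Y$ be the weight of block configurations that have two extra marked flips $\sigma^\pm$ anywhere in $B$ and satisfy $|U\cap P_v|\ge L/2$. In such a configuration insert two disjoint pulses in the port. Join the end of the first to the marked $\sigma^+$, and the start of the second to the marked $\sigma^-$. Move the marks to the two remaining ends. The operation is injective, since the pulses are recovered from the new marks. Each pulse has a set of positions of length at least $L/4$ on which $\tilde V\ge c$. The left side of (\ref{growth}) is therefore at least $cY$.

We now divide $W_v(k^+,k^-)$ into three parts.

(a) The port is not quiet. By Lemma 1 and (\ref{loud}), the left side of (\ref{growth}) is at least $c$ times this part.

(b) The port is quiet but another segment is not. Apply Lemma 1 to that segment, for which there are at most $R^d$ choices. Then $Y$ is at least $c$ times this part.

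(c) All segments are quiet. For large $\lambda$ and $\omega_0$, the restriction of $\tilde V$ to $U$ has largest eigenvalue $\xi\ge1+\vartheta/4$, as the constant trial function shows. The kernel is bounded, and hence so is its normalized nonnegative leading eigenfunction. It follows that $\langle1,\tilde V^n1\rangle\ge c\xi^n$ and $\tilde V^n(x,y)\le C\xi^n$ for $n\ge1$. Insert $n+1$ pulses in $U$, join the end of each to the start of the next, and mark the two loose ends. This is again injective. Discard the chains in which two pulses start within $\lambda/\omega$ of each other on the same site. The rest contribute a factor of at least
\[
\omega^{-1}\xi^n\,(c-Cn^2\lambda/\omega).
\]
For $n=\lceil\log(\omega L)/\log(1+\vartheta/4)\rceil$ and large $\omega_0$, this is at least a positive constant. The pulses remove at most $2(n+1)\lambda/\omega$ from $U$, so these configurations count in $Y$.

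One of the three parts carries at least a third of the weight. This proves (\ref{growth}). \eop

Reduce $\kappa$ by at most a factor of two so that
\[
u=g^2D_0\kappa=4\nu\ge cg^2
\]
with $\nu$ an integer, which is large if $g_0$ is large. Define $\hat W_v(k)=\kappa^{-k+q_v/2}W_v(k,k-q_v)$, and set it to zero if an argument is negative. By Lemma 2, $\hat W_v$ is nondecreasing on $\mathbb Z$. With this normalization, $n$ free lines between given ports have weight $p(n)=u^n/n!$, where $p(n)=0$ for $n<0$. Summing over the free lines from a port to itself gives the nondecreasing function
\begin{equation}
T_v(k)=\sum_np(n)\hat W_v(k+n).
\end{equation}
We may discard data for which some $\hat W_v$ vanishes identically, so that $T_v>0$.

Orient the edges. On an edge $e$, let $a_e$ free lines have their $\sigma^+$ end at the head and $b_e$ at the tail. The current is $m_e=a_e-b_e$. Let $k_v$ be the number of these $\sigma^+$ ends at $v$, and $(\partial m)_v$ the net current into $v$. Up to a constant, the partition function at fixed data is $Z(q)=\sum_{\partial m=q}\Phi(m)$, with
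\begin{equation}
\Phi(m)=\sum_{a-b=m}\ \prod_ep(a_e)p(b_e)\prod_vT_v(k_v).
\label{Phi}
\end{equation}
Now add unpaired flips $\sigma^+$ and $\sigma^-$, integrated over two different ports $P_v$ and $P_w$. This shifts the constraint on $\partial m$, supplies a factor $\kappa$, and replaces $T_v(k_v)$ by $T_v(k_v+1)\ge T_v(k_v)$. The resulting weight is at least
\begin{equation}
\kappa\,Z(q-\one_v+\one_w).
\label{source}
\end{equation}

{\it Gaussian mixtures.--}
For a positive semidefinite matrix $M$, let $\GG(M)$ be the set of mixtures of the functions $e^{-m\cdot Mm/2+s\cdot m}$ of an integer vector $m$, with $s$ real. A number $M$ stands for that multiple of the identity. Under products the matrices add. Under an integer affine substitution with linear part $\Pi$, $M$ becomes $\Pi^TM\Pi$. Also $\GG(M)\subset\GG(M')$ if $M\le M'$, because $e^{m\cdot(M'-M)m/2}$ is the Laplace transform of a Gaussian measure.

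{\bf Proposition.} {\it For $\nu$ large enough, depending only on $z$, we have $\Phi\in\GG(1/K)$ with $K=\nu/(500z)$.}

We need two lemmas. Both use the mean-value property of entire functions. Let $\gamma$ be a centered Gaussian density and $f$ an entire function of order less than two. Then
\begin{equation}
f=\gamma*\mu,\qquad\mu(x)=\int ds\,\gamma(s)f(x+{\rm i}s).
\label{deconv}
\end{equation}
The first lemma allows us to absorb small errors exactly.

{\bf Lemma 3.} {\it If $f:\mathbb Z^n\to\mathbb R$ satisfies $|f-1|\le e^{-2\pi^2nK_1}$, then $f\in\GG(1/K_1)$.}

{\it Proof.} With ${\rm sinc}\,\zeta=\sin(\pi\zeta)/\pi\zeta$, extend $f$ to $\mathbb C^n$ as $1+\sum_m[f(m)-1]\prod_i{\rm sinc}^2(\zeta_i-m_i)$. Parseval's identity gives
\[
\sum_{m\in\mathbb Z}|{\rm sinc}(x+{\rm i}s-m)|^2=\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,e^{2\phi s}.
\]
Its Gaussian average over $s$, with variance $K_1$, is at most $e^{2\pi^2K_1}$. The real function $\mu$ in (\ref{deconv}) thus obeys $|\mu-1|\le1$ and is nonnegative. \eop

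The second lemma approximates the Poisson weight. Put $K_0=\nu/4$ and $\delta=e^{-\nu/4}$.

{\bf Lemma 4.} {\it For $\nu\ge4$ there is $\tilde p\in\GG(1/K_0)$ such that}
\begin{align}
|\tilde p(n)-p(n)|&\le\delta\,p(n)\qquad(n\ge\nu),\label{P1}\\
\sum_{n<\nu}[\tilde p(n)+p(n)]&\le\delta\,p(2\nu).\label{P2}
\end{align}

{\it Proof.} Apply (\ref{deconv}) with variance $K_0$ to $p(\zeta)=u^\zeta/\Gamma(1+\zeta)$. For ${\rm Re}\,\zeta>0$, the function $\ell=\log p$ has $\ell''(\zeta)=-\sum_{k\ge1}(\zeta+k)^{-2}$, so $|\ell''|\le1/{\rm Re}\,\zeta$. Move the contour to ${\rm Re}\,\zeta=y\ge y_0=2K_0$. The remainder $\ell(y+{\rm i}s)-\ell(y)-{\rm i}s\ell'(y)$ has modulus at most $s^2/4K_0$, and $\int ds\,\gamma(s)e^{s^2/4K_0}=\sqrt2$. Hence
\begin{equation}
|\mu(x)|\le\sqrt2\,p(y)\,e^{(y-x)^2/2K_0}.
\label{mu}
\end{equation}
At $x=x(y)=y+K_0\ell'(y)$ the term linear in $s$ cancels. There the ratio of $\mu$ to $p(y)e^{(y-x)^2/2K_0}$ is within $\sqrt2-1$ of one, so $\mu>0$. Since $\frac12\le x'(y)\le1$, the function
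\[
\tilde p(n)=\int_{x(y_0)}^\infty dx\,\gamma(n-x)\mu(x)
\]
belongs to $\GG(1/K_0)$.

Let $\tilde\ell$ equal $\ell$ above $y_0$ and its tangent at $y_0$ below. It is concave, and for $y\ge y_0$
\begin{equation}
\ell(y)+\ell'(y)(n-y)\le\tilde\ell(n)+(n-y)^2/4K_0 .
\label{tangent}
\end{equation}
For $n\ge\nu$, use (\ref{mu}) with $y=y_0$ on $x<x(y_0)$. This gives
\[
|p(n)-\tilde p(n)|\le\frac{\sqrt2K_0}{n-y_0}\,\gamma(n-y_0)\,e^{\ell(y_0)+\ell'(y_0)(n-y_0)} .
\]
By (\ref{tangent}) this is at most $p(n)e^{-(n-y_0)^2/4K_0}$, which proves (\ref{P1}).

For any $n$, substitute $x=x(y)$ in the definition of $\tilde p$. Equations (\ref{mu}) and (\ref{tangent}) give $\tilde p(n)\le2e^{\tilde\ell(n)}$. Since $p(2\nu)=2p(2\nu-1)$, concavity bounds both $e^{\tilde\ell(n)}$ and $p(n)$ by $2^{n-2\nu}p(2\nu)$ for $n<\nu$. Summing, and using $3\cdot2^{-\nu}\le\delta$, proves (\ref{P2}). \eop

{\it Proof of the Proposition.} Let $\chi(m)=\int_{-\infty}^m\gamma$, with variance $K_0$. Then $\chi\in\GG(1/K_0)$ and $\chi(m)+\chi(-m)=1$. On an edge with current $m=a-b$, we compare $p(a)p(b)$ with
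\begin{equation}
\rho(a,b)=\tilde p(a)p(b)\chi(m)+p(a)\tilde p(b)\chi(-m),
\label{rho}
\end{equation}
for $a,b\in\mathbb Z$. The error is $[p(a)-\tilde p(a)]p(b)\chi(m)$ plus its mirror image.

For $a\ge\nu$, the first error term is at most $2\delta$ times the first term of (\ref{rho}). Its part with $a<\nu$ occurs only for $m<\nu$. We charge this part to the point $(2\nu,b_*)$, where $b_*=2\nu-m>\nu$, which has the same current and more lines. For $b\le b_*$,
\[
\chi(m)\,p(b)\le p(b_*).
\]
Indeed, if $b_*\le u$ then $p$ is nondecreasing up to $b_*$. Otherwise $m<-2\nu$ and $b_*\le2|m|$. Then $p(b)/p(b_*)\le(b_*/u)^{b_*}\le e^{m^2/\nu}$, whereas $\chi(m)\le e^{-2m^2/\nu}$. By (\ref{P2}) and (\ref{P1}), the charged error is at most $\delta p(2\nu)p(b_*)\le2\delta\rho(2\nu,b_*)$ in total absolute value.

Including the mirror image, each point $(a,b)$ receives errors of total size at most $6\delta\rho(a,b)$, all from points $(a-i,b-i)$ with $i\ge0$. Parametrize these errors by $\theta\in[0,1]$. For any $F$ for which the sums converge, we obtain the identity
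\begin{align*}
\sum_{a-b=m}p(a)p(b)F(a,b)=\sum_{a-b=m}\rho(a,b)\int_0^1d\theta\\
\times\big[F(a,b)+6\delta\,\varepsilon\,F(a-i,b-i)\big],
\end{align*}
where $i\ge0$ and $\varepsilon\in[-1,1]$ depend only on $a,b,\theta$. In (\ref{Phi}), $a$ and $b$ enter at different vertices, so $F=f(a)f'(b)$. The bracket then equals
\[
\frac12\sum_{s=\pm}\big[f(a)+s\sqrt{6\delta}\,\varepsilon f(a-i)\big]\big[f'(b)+s\sqrt{6\delta}f'(b-i)\big].
\]

Apply this to every edge. On each edge fix $\theta$, $s$, one of the two terms of (\ref{rho}), and the count that appears under $p$ in that term. Then $\Phi$ is a mixture, over these choices, of products of edge factors and vertex factors. Each edge factor lies in $\GG(2/K_0)$. Each $k_v$ is an affine function of the incident currents, with coefficients $0$ or $\pm1$.

Because $T_v$ is nondecreasing and $i\ge0$, the vertex factor differs from $T_v(k_v)$ by a relative error of at most $(1+\sqrt{6\delta})^z-1$. Put
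\[
\tilde T_v(k)=\sum_n\hat W_v(n)\,\tilde p(n-k)\in\GG(1/K_0).
\]
Lemma 4 and the monotonicity of $\hat W_v$ give $|T_v-\tilde T_v|\le2\delta T_v$. For large $\nu$, the vertex factor is therefore $\tilde T_v(k_v)$ times a function of at most $z$ currents that is within $e^{-\nu/10}$ of one. By Lemma 3, this function lies in $\GG(1/K_1)$ with $K_1=\nu/(200z)$.

Each edge has two ends, so the sum of all the quadratic forms is at most $2/K_0+2z/K_0+2/K_1\le500z/\nu$. \eop

{\it Comparison with the Villain model.--}
We now state the two results that we import. Write $\varrho_K(X)=\sum_{x\in X}e^{-|x|^2/2K}$. For any lattice $\LL\subset\mathbb R^n$ and any real vectors $s,y$ \cite{RSD},
\begin{align*}
&\varrho_K(\LL+s)^2\varrho_K(\LL+y)^2\\
&\qquad\le\varrho_K(\LL)^2\varrho_K(\LL+s+y)\varrho_K(\LL+s-y).
\end{align*}
Full rank is not needed, since components orthogonal to $\LL$ cancel. Take square roots, bound the geometric mean by the arithmetic mean, and mix over $s$. For integer $\LL$ and $y$, and any $\Psi\in\GG(1/K)$, this gives
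\begin{equation}
\sum_{\LL+y}\Psi+\sum_{\LL-y}\Psi\ge2\,\frac{\varrho_K(\LL+y)}{\varrho_K(\LL)}\sum_{\LL}\Psi .
\label{RSD}
\end{equation}

Take the box $\{x\in\mathbb Z^{d+1}:|x|_\infty\le r\}$, with the edges that touch its interior. Let $\LL$ consist of the integer currents with no divergence in the interior, and let $y$ be a unit current from the boundary to the origin. By Fourier expansion, ${\cal M}_r(K)=\varrho_K(\LL+y)/\varrho_K(\LL)\le1$ is the magnetization $\langle\cos\theta_0\rangle$ of the Villain model at inverse temperature $K$, with the boundary angles fixed to zero. For all $K$ above a constant and all $r\ge2$,
\begin{equation}
{\cal M}_r(K)\ge\begin{cases}(r+1)^{-C/K},&d=1,\\c,&d\ge2.\end{cases}
\label{FS}
\end{equation}
The first bound is due to Ref.~\cite{FS81} and appears in this form as Theorem 1.3 of Ref.~\cite{KP}. The second is the long-range order of the Villain model in three or more dimensions \cite{FS82,Han}, combined with the fact that fixing boundary angles increases correlations \cite{Ginibre}.

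It remains to place two copies of this box in the crystal. Let $v=(Q,0)$ and $w=(Q',-1)$, written in the grid coordinates, and set $r=2|w-v|_\infty$. Define
\begin{align*}
\varphi_v(x)&=v+x,\\
\varphi_w(x)&=v+x+\lfloor(w-v)(1-|x|_\infty/r)\rfloor ,
\end{align*}
and fold both maps into the grid by reflections at its spatial faces. They agree on the boundary of the box, and they send the origin to $v$ and $w$. Before rounding and folding, each is the identity plus a map with Lipschitz constant at most $1/2$. Moreover $r$ is at most $C$ times the side of the grid. For large $\beta$, neighbors therefore have images at distance at most $C$, and each block has at most $C$ preimages.

Given a current $m'$ on the box, route it along shortest paths between the images of neighboring points. Let $\Pi m'$ be the result for $\varphi_v$ minus the result for $\varphi_w$. Then $\|\Pi\|\le C$. The boundary sources cancel, so $\partial\Pi\LL=0$ and $\partial\Pi y=\one_v-\one_w$. By the Proposition, for every $m$,
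\[
\Psi(m')=\Phi(m+\Pi m')\,e^{-|m'|^2/2K}
\]
belongs to $\GG(1/K')$, with $K'=K/(1+\|\Pi\|^2)\ge cg^2$. Apply (\ref{RSD}) with $K'$, sum over all $m$ with $\partial m=q$, and use $\varrho_K(\LL\pm y)\le\varrho_K(\LL)$. We find
\[
Z(q+\one_v-\one_w)+Z(q-\one_v+\one_w)\ge2{\cal M}_r(K')\,Z(q).
\]
This holds for all the fixed data. Summing over them and using (\ref{source}), we arrive at
\begin{equation}
\int_{P_v}\!dx\int_{P_w}\!dy\,[S(x,y)+S(y,x)]\ge2\kappa\,{\cal M}_r(K').
\label{compare}
\end{equation}

For $j\in Q$ and $l\in Q'$, Eq.~(\ref{hop}) gives $F^+_j\ge c$ on $P_v$ and $F^-_l\ge c$ on $P_w$. Also $r\le C(1+|j-l|)$. Equations (\ref{GS}), (\ref{FS}) and (\ref{compare}) now prove (\ref{main}) for all large $\beta$ that are multiples of $2L$, and hence in the ground state.

For the spins, let $f(\tau)=\sum_{j,l}S((j,\tau),(l,0))$. This is a mixture of exponentials on $(0,\beta)$. The convex symmetric function $f(\tau)+f(\beta-\tau)$ is therefore largest as $\tau\to0$, where it equals half the sum in (\ref{spin}). Summing (\ref{compare}) over the at least $(N/R^d)^2$ pairs of cells proves (\ref{spin}). This completes the proof of Theorem 2. \eop

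{\it Conclusions and Outlook.--}
We have proved that the unfrustrated $E\otimes e$ cJT lattice has a quantum magnetic structural phase transition. The quasi-condensate predicted for mesoscopic chains persists as algebraic order at every length, and it becomes a true condensate in higher dimensions. The mean-field critical coupling is always a lower bound on the transition, and it is asymptotically exact at large spin frequency.

Several questions remain open. In one dimension we bound the correlations only from below. A spin-wave estimate suggests that $\eta\propto1/g^2$ is the correct order, but we have not proved a matching upper bound. The constant $g_0$ is large and has not been evaluated, so Theorem 2 does not certify the moderate couplings proposed for experiments in Ref.~\cite{PIS}. We have not determined the critical behavior inside the window (\ref{window}). Finally, the zig-zag chain with its full Coulomb tail has frustrated hopping and lies outside (\ref{hyp}). The Proposition uses little beyond the monotonicity of $\hat W_v$, so the method may extend to other lattice boson models for which an analogue of Lemma 2 holds.

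\begin{thebibliography}{99}
\bibitem{Englman} R. Englman, {\it The Jahn-Teller Effect in Molecules and Crystals} (Wiley, New York, 1972).
\bibitem{PIS} D. Porras, P. A. Ivanov, and F. Schmidt-Kaler, Phys. Rev. Lett. {\bf 108}, 235701 (2012); arXiv:1201.3620.
\bibitem{JTD} P. A. Ivanov, D. Porras, S. S. Ivanov, and F. Schmidt-Kaler, arXiv:1207.0452.
\bibitem{Nevado} P. Nevado and D. Porras, arXiv:1212.4709.
\bibitem{Ivanov} P. A. Ivanov, arXiv:1410.4016.
\bibitem{Hwang} M.-J. Hwang and M. B. Plenio, arXiv:1603.03943.
\bibitem{Flottat} T. Flottat, F. H\'ebert, V. G. Rousseau, and G. G. Batrouni, arXiv:1603.01126.
\bibitem{Unanyan} R. G. Unanyan, M. Fleischhauer, and N. V. Vitanov, arXiv:2610.21556.
\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978); T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. {\bf 61}, 2582 (1988).
\bibitem{OAI} OpenAI, {\it Ground-state condensation in the dilute hard-sphere gas} and {\it Spontaneous magnetization in the quantum Heisenberg ferromagnet}, preprints, github.com/openai/math (2026).
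\bibitem{Neel} {\it N\'eel order at strong coupling in the half-filled Hubbard model}, arXiv:2612.23527.
\bibitem{Wallin} M. Wallin, E. S. S{\o}rensen, S. M. Girvin, and A. P. Young, Phys. Rev. B {\bf 49}, 12115 (1994).
\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. {\bf 31}, 749 (2017).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{FS81} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 81}, 527 (1981).
\bibitem{KP} V. Kharash and R. Peled, arXiv:1711.04720.
\bibitem{FS82} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 83}, 411 (1982).
\bibitem{AHPS} M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.
\bibitem{DEG} P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743.
\bibitem{BFS} D. Brydges, J. Fr\"ohlich, and T. Spencer, Commun. Math. Phys. {\bf 83}, 123 (1982).
\bibitem{Han} X. Han, arXiv:2611.41598, Theorem 5.1.
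\end{thebibliography}

\end{document}
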